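\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assA}{Assumption $\langle$A$\rangle$}
\newtheorem*{assB}{Assumption $\langle$B$\rangle$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfe}{\mathsf e}
\newcommand{\rmM}{\mathrm M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
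\newcommand{\ra}{\rangle}
\newcommand{\Dj}{D^{\rm j}}
\newcommand{\Dc}{D^{\rm c}}

\title{Visco-Energetic Crack Growth under Dead Loads:\\
Local Minimizers and Falling Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the existence of quasistatic evolutions of brittle cracks driven by
dead loads, such as gravity or prescribed tractions on an unbreakable part of
the body. The result holds in every dimension $n$, for vector-valued
displacements and quasiconvex bulk energies, on arbitrary time intervals, and
with a free crack path. Dead loads are excluded from the theory based on global
minimization, since they make the Griffith energy unbounded from below.

We add to the incremental problem a viscous correction in the sense of Minotti
and Savar\'e, which vanishes on a ball of $L^q$, $q>n$, and we retire the
fragments that break off. At all but countably many times the limit evolution
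is a local minimizer of the Griffith energy of the part of the body which is
still attached. It satisfies an exact energy balance, in which the correction
acts only at jumps. The main estimate shows that the work done on the fragments
grows sublinearly with the area of the crack.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In the variational theory of brittle fracture proposed by Francfort and Marigo
\cite{FM98}, the displacement $u$ and the crack $K$ of an elastic body are
driven by the Griffith energy
\begin{equation}\label{eq:griffith}
  \int W(z,\nabla u)\dd z+\HH^{n-1}(K)-\la\ell(t),u\ra ,
\end{equation}
whose last term is the work of the applied forces. The crack path is not
prescribed. Evolutions have been constructed for antiplane shear
\cite{DT02a,FL03}, for nonlinear elasticity \cite{DFT05,DL10} and for planar
linearized elasticity \cite{FS18}; we refer to \cite{BFM08} for an overview.

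These results do not cover the simplest forces of mechanics, the \emph{dead
loads}, for which $\ell(t)$ is a linear functional. The weight of the body is
the basic example. The aim of this paper is to prove an existence theorem for
such loads. We first recall where the difficulty lies.

\paragraph{\emph{Globally stable evolutions.}}
The above constructions minimize \eqref{eq:griffith} globally at each time
step. Under a dead load one can cut off a loaded part at a finite cost and
translate it arbitrarily far, so that the infimum is $-\infty$. Dal Maso,
Francfort and Toader therefore assume that the body forces are attractive at
large distances. They point out that gravity, and more generally any linear
$\ell(t)$, remains outside the theory; see the introductions of
\cite{DFT05,DFT04}. There are in fact two distinct obstacles, both visible in
the survey \cite{DM06}.
\begin{enumerate}[a)]
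\item Global minimization breaks the body under an arbitrarily small load. It
  has to be replaced by a local principle.
\item Even with a local principle, pieces may really break off. They have no
  equilibrium and release an unbounded amount of energy, so the energy no
  longer bounds the area of the crack.
\end{enumerate}
One cannot avoid b) by stopping at the first detachment. A discrete solution
might shed at any time a fragment whose volume vanishes with the time step, and
the resulting stopping time would have no meaning for the limit.

\paragraph{\emph{Local minimality.}}
Dal Maso and Toader \cite{DT02b} penalized the $L^2$ distance from the previous
displacement, and obtained an energy inequality for planar antiplane cracks with
a bounded number of components. Larsen \cite{L10} constructed $\eps$-stable
evolutions for scalar displacements. Dal Maso, Rossi, Savar\'e and Toader
\cite{DRST} obtained Visco-Energetic solutions for planar cracks with finitely
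many components, with a correction that depends on the crack alone. All these
evolutions are driven by boundary displacements. Variational formulations that
accommodate applied forces were proposed by Larsen \cite{L21,L24}. To our
knowledge, no existence theorem has been available for a time-continuous
evolution with dead loads and a free crack path.

\paragraph{\emph{Viscous corrections.}}
Our starting point is the Visco-Energetic (VE) approach of Minotti and Savar\'e
\cite{MS18}. They add to the incremental problem a correction $\delta$ which
does not depend on the time step and is negligible for small increments. They
then measure the lack of stability of a state by a residual function $\cR$.
This function turns the discrete energy inequality into an identity, it is
lower semicontinuous when mutual recovery sequences exist, and together with
$\delta$ it determines the cost of the jumps.

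In \cite{MS18} the energy is coercive, and $\delta$ serves to select among the
evolutions. Here we use $\delta$ to make sense of a problem whose energy is not
bounded from below. A state $x=(u,K,A)$ also records the set $A$ of the
\emph{fallen fragments}. Its boundary lies in $K$, and the displacement of a
fragment is frozen once it has entered $A$. We write $x\preceq y$ if $y$ can
follow $x$, and we solve
\begin{equation}\label{IM}
  \min_{y\succeq x^{i-1}}\ \cE(t^i,y)+\delta(x^{i-1},y).
  \tag{IM$_\delta$}
\end{equation}
The energy $\cE$ is \eqref{eq:griffith} minus $\gamma|A|$, where $\gamma>0$ is
an arbitrarily small reward for dropping a piece. The correction $\delta$ is a
multiple of the $L^1$ distance of the displacement increment from the ball of
radius $\eta$ of $L^q$, with $q>n$.

\paragraph{\emph{The main result.}}
Theorem \ref{thm:main} shows that the solutions of \eqref{IM} converge, up to a
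subsequence, to a VE solution defined on the whole time interval. No smallness
or sign condition is imposed on the load. By Corollary \ref{cor:mech} the limit
has the following properties, the first two at all but countably many times.
\begin{enumerate}[i)]
\item $A(t)$ is exactly the part that $K(t)$ disconnects from the support.
\item On the remaining body, $u(t)$ is a unilateral minimizer of the
  \emph{unmodified} energy \eqref{eq:griffith} in the $L^q$ ball of radius
  $\eta$.
\item The Griffith energy of the remaining body balances the work of the load,
  up to a summable series of jumps. There is no diffuse extra dissipation.
\end{enumerate}
Each jump is described by chains of almost optimal steps of \eqref{IM} at
frozen time.

\paragraph{\emph{The two main steps.}}
The first step solves b). Minimality in \eqref{IM} implies a Cheeger inequality
on the attached part and a Caccioppoli inequality on level sets. Together they
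bound the displacement of each new fragment in $L^q$. Since $q>n$, the
isoperimetric inequality allows us to sum over all the fragments, and gives
\begin{equation}\label{eq:key-intro}
  \|u\|_{L^{q/n}}\le C\big(1+\HH^{n-1}(K)\big)^{n/q}.
\end{equation}
Thus $\cE$ is coercive along the discrete solutions, although it is not coercive
on the state space.

The second step is the energy balance. The scheme gives no bound on the
variation of $u$ in time, and we cannot use the chain rule of \cite{MS18}. We
show instead that every portion of a discrete solution can be shortened to a
chain with a bounded number of links, up to an error caused by small fragments.
In the limit such a chain sees only the atoms of the dissipation.

We rely on the jump transfer of \cite{FL03}, and on the $\sigma^p$-convergence
and the selection of limits with maximal power of \cite{DFT05}. Minimization
in a ball around the previous state is used in \cite{EM06}. Jump costs defined
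by finite chains appear in \cite{SS18}, and the passage from isoperimetric to
integral inequalities through level sets is classical \cite{Mazya}.

\paragraph{\emph{Scope of the result.}}
As for every VE solution, the jumps depend on the parameters of the correction.
Here these include $\gamma$; our estimates degenerate as $\gamma\downarrow0$,
and we do not study that limit. The support is fixed. As in \cite{DFT05}, $W$
has $p$-growth, interpenetration is not excluded, and tractions act on an
unbreakable part. Without such a part every $p>1$ is allowed. With it we need
$p>n^2/(2n-1)$, that is $p>4/3$ for $n=2$ and $p>9/5$ for $n=3$.

\paragraph{\emph{Plan of the paper.}}
Section \ref{sec:prel} fixes the setting and recalls the tools we use.
\emph{\bfseries The main results are stated in Section \ref{sec:VE}.}
Section \ref{sec:ex} discusses self-weight and a hanging bar. Section
\ref{sec:struct} studies a single step of the scheme, and Section
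\ref{sec:conv} contains the convergence proof.

\section*{List of notation}
\begin{tabular}{ll}
$x=(u,K,A)$, $y=(v,\Gamma,B)$ & states: displacement, crack, fallen part\\
$x\preceq y$, $\hat u$, $|x|$ & order, attached displacement, size of a state, Section \ref{ss:states}\\
$G$, $G_j$ & the unbreakable part and its components\\
$\cE$, $\cP$, $\delta$ & energy, power and viscous correction, \eqref{eq:E}, \eqref{eq:delta}\\
$\rmM$, $\cR$, $\sfc$ & minimal set, residual function and jump cost, Section \ref{sec:VE}
\end{tabular}

\section{Notation, assumptions and preliminary results}\label{sec:prel}

We fix $n\ge2$, $m\ge1$, $p\in(1,\infty)$, a bounded Lipschitz open set
$\Omega\subset\R^n$ and an open ball $U\supset\overline\Omega$. We write
$\HH:=\HH^{n-1}$ and $\|\cdot\|_s$ for the norm of $L^s(\Omega)$. The reduced
boundary of $S$ is $\partial^*S$ and the jump set of $u$ is $J_u$. For the
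spaces $SBV^p$ and $GSBV^p$ see \cite{AFP} and \cite[Section 2]{DFT05}.
Inclusions hold up to $\HH$-null sets for surfaces, and up to Lebesgue null
sets for solids.

\subsection{The state space}\label{ss:states}
Let $G\Subset\Omega$ be a Lipschitz open set, possibly empty, with connected
components $G_j$. Let $K_0\subset\overline\Omega\setminus G$ be rectifiable,
with $\HH(K_0)<\infty$. A \emph{crack} is a rectifiable set $K$ such that
$K_0\subset K\subset\overline\Omega\setminus G$ and $\HH(K)<\infty$.

\begin{definition}[States]
The set $X$ consists of the triples $x=(u,K,A)$ where $K$ is a crack,
$u\in GSBV^p(U;\R^m)\cap L^1(U;\R^m)$ vanishes outside $\Omega$,
$A\subset\Omega$ has finite perimeter, and $J_u\cup\partial^*A\subset K$.
For $y=(v,\Gamma,B)\in X$ we write
\[
  x\preceq y\quad\text{if}\quad K\subset\Gamma,\quad A\subset B,\quad
  v=u\ \text{on }A .
\]
We set $\hat u:=u\one_{\Omega\setminus A}$ and
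$|x|:=\|u\|_1+\|\nabla u\|_p+\HH(K)$.
\end{definition}

The restriction of $u$ to $G$ belongs to $W^{1,p}$, and we denote its trace on
$\partial G$ by $u_G$. Each $G_j$ is contained in $A$ or disjoint from it.

If $(u_0,K_0,A_0)$ is the initial state, the body occupies
$\Omega\setminus A_0$ and is clamped where it touches
$\partial\Omega\setminus K_0$. Its free boundary is counted as a part of $K_0$.
In particular $\partial G$ may contain a part of the free boundary, when $G$ is
adjacent to the empty region $A_0$.

\subsection{The energy functional}

\begin{assA}[Material and loads]\leavevmode
\begin{enumerate}[\upshape$\langle${A}.1$\rangle$]
\item $W:\Omega\times\R^{m\times n}\to[0,\infty)$ is a Carath\'eodory function,
  quasiconvex in its second variable, and
  $a|\xi|^p-b\le W(z,\xi)\le b(1+|\xi|^p)$ for some $a,b>0$.
\item There are $f\in C^1([0,T];L^\infty(\Omega;\R^m))$ and
  $g\in C^1([0,T];L^\infty(\partial G;\R^m))$ such that
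  \[
    \la\ell(t),u\ra=\int_\Omega f(t)\cdot u\dd z
      +\int_{\partial G}g(t)\cdot u_G\dd\HH .
  \]
\end{enumerate}
\end{assA}

By the trace inequality we can fix $F\ge\max_t\|f(t)\|_\infty$ such that
\begin{equation}\label{eq:F}
  |\la\ell(t),u\ra|\le F\big(\|u\|_1+\|\nabla u\|_{L^1(G)}\big).
\end{equation}
The same bound holds for $\dot\ell$ with another constant. We omit the variable
$z$ in $W$. For $\gamma>0$ the energy and the power are
\begin{equation}\label{eq:E}
  \cE(t,x):=\int_\Omega W(\nabla u)+\HH(K)-\la\ell(t),u\ra-\gamma|A|,\qquad
  \cP(t,x):=-\la\dot\ell(t),u\ra .
\end{equation}

\subsection{Convergence of cracks and states}
The first result is due to Ambrosio and Kristensen; see
\cite[Theorems 2.7, 2.8]{DFT05}.

\begin{theorem}\label{thm:AK}
Let $u_k\in GSBV^p(U;\R^d)$ be bounded in $L^1(U)$, with $\nabla u_k$ bounded in
$L^p(U)$ and $\HH(J_{u_k})$ bounded. Then a subsequence converges a.e.\ to some
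$u\in GSBV^p(U;\R^d)$, with $\nabla u_k\rightharpoonup\nabla u$ in $L^p$. Along
it, $\HH(J_u\setminus K)\le\liminf_k\HH(J_{u_k}\setminus K)$ whenever
$\HH(K)<\infty$, and, if $d=m$,
$\int_\Omega W(\nabla u)\le\liminf_k\int_\Omega W(\nabla u_k)$.
\end{theorem}

If moreover $u_k$ is bounded in $L^\infty$, one speaks of weak convergence in
$SBV^p$. Following \cite[Section 4]{DFT05}, sets $K_k$ with bounded
$\HH(K_k)$ \emph{$\sigma^p$-converge} to $K'$ if two conditions hold:
\begin{enumerate}[a)]
\item $J_w\subset K'$ whenever $w_j\to w$ weakly in $SBV^p(U)$ and
  $J_{w_j}\subset K_{k_j}$ with $k_j\to\infty$;
\item $K'=J_w$ for some weak limit $w$ in $SBV^p(U)$ of functions $w_k$ with
  $J_{w_k}\subset K_k$.
\end{enumerate}

\begin{theorem}[{\cite[Sections 4, 5]{DFT05}, \cite[Theorem 2.1]{FL03}}]
\label{thm:sigma}\leavevmode
\begin{enumerate}[i)]
\item Every sequence of cracks of bounded measure has a $\sigma^p$-convergent
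  subsequence. If $t\mapsto K_k(t)$ are increasing families of cracks of
  uniformly bounded measure, there is a subsequence which $\sigma^p$-converges
  for every $t\in[0,T]$.
\item Let the cracks $K_k$ $\sigma^p$-converge to $K'$, and let
  $w\in SBV^p(U;\R^d)$ with $J_w\subset\overline\Omega\setminus G$. There are
  $w_k\in SBV^p(U;\R^d)$, equal to $w$ outside $\overline\Omega\setminus G$,
  such that
  \[
    w_k\to w\ \text{in }L^1,\quad\nabla w_k\to\nabla w\ \text{in }L^p,\quad
    \HH\big((J_{w_k}\setminus K_k)\setminus(J_w\setminus K')\big)\to0 .
  \]
\end{enumerate}
\end{theorem}

For cracks we write $K_k\to K$ if $K=K_0\cup K'$, where $K'$ is the
$\sigma^p$-limit. By a), b) and Theorem \ref{thm:AK}, $K$ is a crack,
$\HH(K)\le\liminf_k\HH(K_k)$, and inclusions pass to the limit. Truncating the
components, one sees that $J_u\subset K$ whenever $u_k\to u$ as in Theorem
\ref{thm:AK} and $J_{u_k}\subset K_k$. Since $K_0\subset K_k$, in ii) we have
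\begin{equation}\label{eq:transfer}
  \limsup_k\HH(J_{w_k}\setminus K_k)\le\HH(J_w\setminus K).
\end{equation}

We write $x_k\to x$ if $|x_k|$ is bounded, $K_k\to K$, and $u_k\to u$,
$\one_{A_k}\to\one_A$ in $L^1$. Then $u_k\rightharpoonup u$ in $W^{1,p}(G)$.
Hence $\cP$ is sequentially continuous and $\cE$ is sequentially lower
semicontinuous in $(t,x)$, and the relation $\preceq$ passes to the limit.

\subsection{Level sets and fragments}
Let $0\le w\in GSBV^p(U)$ vanish outside $\Omega$, let $\Gamma$ be a crack, and
let $\Theta$ be nondecreasing and Lipschitz. The coarea formula
\cite[Theorem 3.40]{AFP}, applied to the truncations of $w$, shows that
$\{w>s\}$ has finite perimeter for a.e.\ $s>0$ and that
\begin{equation}\label{eq:coarea}
  \int_0^\infty\Theta'(s)\,\HH(\partial^*\{w>s\}\setminus\Gamma)\dd s
  =\int_\Omega\Theta'(w)|\nabla w|
  +\int_{J_w\setminus\Gamma}|\Theta(w^+)-\Theta(w^-)|\dd\HH .
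\end{equation}
We call $\phi:[0,T]\to\R$ a \emph{pure jump function} if it has bounded
variation and
\[
  \phi(t)=\phi(0)+\sum_{0<r\le t}\big(\phi(r)-\phi(r-)\big)
   +\sum_{0\le r<t}\big(\phi(r+)-\phi(r)\big)\quad\text{for every }t .
\]
Such a function has zero derivative almost everywhere.

\begin{lemma}\label{le:frag}
Let $K$ be a crack. If $Z_i\subset\Omega$ are disjoint sets of finite perimeter
with $\partial^*Z_i\subset K$, then
\begin{equation}\label{eq:iso}
  \sum_i|Z_i|^{1-1/n}\le C_n\,\HH(K).
\end{equation}
If $t\mapsto A(t)$ is an increasing family of sets of finite perimeter with
$\partial^*A(t)\subset K$, then $t\mapsto\int_{A(t)}\phi$ is a pure jump
function for every $\phi\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
The set $Z_i$ has density $1/2$ on $\partial^*Z_i$, so a point belongs to at
most two of these boundaries. Thus \eqref{eq:iso} follows from the
isoperimetric inequality.

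Let $c$ be the total increment of the continuous part of $|A(t)|$. Divide
$[0,T]$ into $l$ intervals on each of which that part increases by $c/l$. Then
\eqref{eq:iso} gives $l^{1/n}c^{1-1/n}\le C_n\HH(K)$ for every $l$, so $c=0$.
Hence $A(T)\setminus A(0)$ is the disjoint union of countably many sets
$A(r)\setminus A(r-)$ and $A(r+)\setminus A(r)$, and the claim follows.
\end{proof}

\section{Visco-Energetic solutions under dead loads}\label{sec:VE}

\subsection{The corrected incremental scheme}
For $x=(u,K,A)$ and $y=(v,\Gamma,B)$ we set
\begin{equation}\label{eq:delta}
  \delta(x,y):=\Lambda\min\big\{\|v-u-\psi\|_1:\ \|\psi\|_q\le\eta\big\}.
\end{equation}

\begin{assB}[Parameters]
We have $\gamma>0$, $\eta>0$, $\Lambda>F$ and $n<q<\infty$. If
$G\neq\emptyset$ and $p<n$, we also require $q<p(n-1)/(n-p)$.
\end{assB}

We assume $\la$A$\ra$ and $\la$B$\ra$ from now on. We fix $\bar q>q$ such that
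$W^{1,p}(G)$ embeds into $L^{\bar q}(G)$ and has traces in
$L^{\bar q}(\partial G)$.

The correction is Lipschitz for the $L^1$ norm and vanishes when
$\|v-u\|_q\le\eta$. If $x\preceq y$, then
$v-u=\hat v-\hat u+v\one_{B\setminus A}$, so that
\begin{equation}\label{eq:near}
  x\preceq y,\quad\|\hat v-\hat u\|_q\le\eta\qquad\Longrightarrow\qquad
  \delta(x,y)\le\Lambda\int_{B\setminus A}|v| .
\end{equation}

Let $\rmM(t,x)$ be the set of minimizers of $\cE(t,y)+\delta(x,y)$ among all
$y\succeq x$. It is not empty by Lemma \ref{le:exist}. Given a partition
$0=t^0<t^1<\dots<t^I=T$ and $x^0=x_0$, a \emph{discrete solution} is a sequence
with $x^i=(u^i,K^i,A^i)\in\rmM(t^i,x^{i-1})$. Its \emph{interpolant} equals
$x^i$ on $[t^i,t^{i+1})$ and $x^I$ at $T$.

\subsection{Residual function and jump cost}
As in \cite{MS18}, the residual stability function is
\begin{equation}\label{eq:R}
  \cR(t,x):=\cE(t,x)-\min_{y\succeq x}\big(\cE(t,y)+\delta(x,y)\big)\ge0,
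\end{equation}
and $x$ is \emph{stable} at time $t$ if $\cR(t,x)=0$.

\begin{definition}[Jump cost]
For $x\preceq y$ we set
\[
  \sfc(t,x,y):=\inf\Big\{\sum_{h=1}^l\big(\delta(y_{h-1},y_h)+\cR(t,y_{h-1})\big):\
  l\ge1,\ x=y_0\preceq\dots\preceq y_l=y\Big\}.
\]
\end{definition}

The area of the new crack does not appear in $\sfc$, since it is already a part
of $\cE$. By \eqref{eq:R}, every link satisfies
\begin{equation}\label{eq:link}
  \cE(t,y_{h-1})-\cE(t,y_h)\le\delta(y_{h-1},y_h)+\cR(t,y_{h-1}),
\end{equation}
with equality exactly when $y_h\in\rmM(t,y_{h-1})$. Therefore
\begin{equation}\label{eq:clower}
  \cE(t,x)-\cE(t,y)\le\sfc(t,x,y).
\end{equation}
Equality means that $y$ can be reached from $x$ by steps of the scheme at the
frozen time $t$, with an arbitrarily small total error in the minimizations.

\subsection{Visco-Energetic solutions and their existence}

\begin{definition}[VE solutions]\label{def:VE}
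Let $x:[0,T]\to X$ be increasing for $\preceq$, with $|x(t)|$ bounded and
$t\mapsto\cP(t,x(t))$ measurable. We call $x$ a \emph{VE solution} if
\begin{equation}\label{S}
  \cR(t,x(t))=0\quad\text{for all but countably many }t,\tag{S$_\delta$}
\end{equation}
if the limits
\[
  \sfc^-(t):=\lim_{s\uparrow t}\sfc(t,x(s),x(t)),\qquad
  \sfc^+(t):=\lim_{s\downarrow t}\sfc(t,x(t),x(s))
\]
exist for all $t>0$ and all $t<T$ respectively, and if for every $t\in[0,T]$
\begin{equation}\label{EB}
  \cE(t,x(t))+\sum_{0<r\le t}\sfc^-(r)+\sum_{0\le r<t}\sfc^+(r)
  =\cE(0,x(0))+\int_0^t\cP(r,x(r))\dd r .\tag{E$_\sfc$}
\end{equation}
\end{definition}

The balance \eqref{EB} forces asymptotic equality in \eqref{eq:clower} on both
sides of every time $t$. A jump to a state of lower energy is thus admissible
only if the localized minimizations lead to it.

\begin{theorem}[Convergence of the scheme and existence of VE solutions]
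\label{thm:main}
Assume $\la${\rm A}$\ra$ and $\la${\rm B}$\ra$, and let
$x_0=(u_0,K_0,A_0)\in X$ with $u_0$ bounded. Let $x_k=(u_k,K_k,A_k)$ be the
interpolants of discrete solutions starting from $x_0$, on partitions whose mesh
tends to $0$. There are a subsequence and a VE solution $x=(u,K,A)$ on $[0,T]$,
with $x(0)=x_0$, such that for every $t\in[0,T]$
\[
  K_k(t)\to K(t),\qquad|A_k(t)\triangle A(t)|\to0,\qquad
  \cE(t,x_k(t))\to\cE(t,x(t)),
\]
and $u_k(t_k)\to u(t)$ in $L^1$ for a suitable sequence $t_k\to t$.
\end{theorem}

The proof occupies Sections \ref{sec:struct} and \ref{sec:conv}. The next
statement translates the definition into properties of the remaining body
$\omega(t):=\Omega\setminus A(t)$ and of its Griffith energy
\[
  \cG(t):=\int_{\omega(t)}W(\nabla u(t))+\HH(K(t))-\la\ell(t),\hat u(t)\ra .
\]

\begin{corollary}[Local minimality and Griffith's balance]\label{cor:mech}
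Every VE solution has the following properties, the first two at each time at
which it is stable.
\begin{enumerate}[i)]
\item $A(t)$ is the largest set $S\subset\Omega$ of finite perimeter with
  $\partial^*S\subset K(t)$.
\item Let $v\in GSBV^p(U;\R^m)$ vanish outside $\omega(t)$ and have no jump in
  $G$. If $\|v-\hat u(t)\|_q\le\eta$, then
  \begin{equation}\label{eq:locmin}
    \cG(t)\le\int_{\omega(t)}W(\nabla v)+\HH(K(t)\cup J_v)-\la\ell(t),v\ra .
  \end{equation}
\item The map $t\mapsto\cG(t)+\int_0^t\la\dot\ell(r),\hat u(r)\ra\dd r$ is a
  pure jump function. Where $|A(\cdot)|$ is continuous, its left and right
  jumps are $-\sfc^-(t)$ and $-\sfc^+(t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For i) and ii), test the stability with $(u,K,A\cup S)$ and with
$(v+u\one_A,K\cup J_v,A)$. In both cases $\delta=0$.

For iii), recall from the proof of Lemma \ref{le:frag} that $A(T)$ is the
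disjoint union of $A(0)$ and of countably many pieces, each entering $A(\cdot)$
at a single time. Let $Z$ be such a piece and $r$ its time, or let $Z=A(0)$ and
$r=0$. Once $Z$ has fallen, the displacement on it is $u(T)$. From then on, its
contribution to $\cE(t,x(t))-\int_0^t\cP$ is the constant
\[
  \int_Z\big(W(\nabla u(T))-\gamma\big)-\la\ell(r),u(T)\one_Z\ra .
\]
These constants are absolutely summable by \eqref{eq:F}. Subtracting them from
\eqref{EB} gives iii).
\end{proof}

\begin{remark}[The exponent $q$]
Suppose that $f(t)$ does not vanish a.e.\ in $\omega(t)\setminus G$. Near a
suitable Lebesgue point, cut out a ball of radius $s$ and translate it by a
vector of length $c\,\eta s^{-n/q}$. This costs $O(s^{n-1})$ and gains an amount
of order $s^{n-n/q}$. Hence \eqref{eq:locmin} is impossible for $q<n$, and the
condition $q>n$ is sharp up to the endpoint.
\end{remark}

\section{Examples}\label{sec:ex}

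\subsection{Self-weight}
Let $G=\emptyset$ and $f(t)\cdot e\ge c_0>0$ for a unit vector $e$. Let
$S\subset\omega(t)$ have finite perimeter and positive measure. Testing
\eqref{eq:locmin} with $\hat u(t)+\eta|S|^{-1/q}\one_Se$ gives
\begin{equation}\label{eq:weight}
  c_0\,\eta\,|S|^{1-1/q}\le\HH(\partial^*S\setminus K(t)).
\end{equation}
So in any local minimizer the ligament holding a part $S$ has area at least
$c_0\eta|\Omega|^{-1/q}|S|$. The reward $\gamma|S|$ by itself pays for cutting a
ligament of area at most $\gamma|S|$. For $\gamma<c_0\eta|\Omega|^{-1/q}$, such a
ligament could not carry the weight of $S$ in any local minimizer.

\subsection{A hanging bar}
Let $\Omega=(0,1)^n$, $m=1$, $W(\xi)=\frac12|\xi|^2$, $f(t)\equiv t$ and
$F=T$. Let $G=A_0=\emptyset$, $u_0=0$ and
$K_0=\partial\Omega\setminus\{z_n=1\}$, so that only the top face is clamped.
For every $t>0$ the infimum of \eqref{eq:griffith} is $-\infty$. The elastic
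solution is $u_{\rm el}(t):=\frac t2(1-z_n^2)\one_\Omega$.

\begin{proposition}
There are $\gamma_0=\gamma_0(n)>0$ and $t_0=t_0(n,\eta)>0$ with the following
property. If $\gamma\le\gamma_0$, every solution given by Theorem
\ref{thm:main} satisfies $x(t)=(u_{\rm el}(t),K_0,\emptyset)$ for $t<t_0$. For
$t>1/\eta$ the set $A(t)$ has positive measure.
\end{proposition}

In particular the bar carries a positive load, which does not depend on
$\gamma$ or $\Lambda$, and the evolution continues after it has failed.

\begin{proof}
At stable times $t>0$, \eqref{eq:weight} with $S=\omega(t)$ gives
$t\eta|\omega(t)|^{1-1/q}\le1$. This proves the last claim.

For the first one, we take $t_0\le\eta$ and show by induction that
$x^i=(u_{\rm el}(t^i),K_0,\emptyset)$ as long as $t:=t^i\le t_0$. This candidate
has $\delta=0$. Let $y=(v,\Gamma,B)$ be any competitor, and set
$\varphi:=v-u_{\rm el}(t)$ and $\mathfrak a:=\HH(\Gamma\setminus K_0)$. We can
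write $\varphi=\psi+\rho$ with $\|\psi\|_q\le2\eta$ and
$\delta(x^{i-1},y)=\Lambda\|\rho\|_1$. With $\sigma(z):=-tz_ne_n$, the excess of
$y$ over the candidate is
\[
  Y=\tfrac12\|\nabla\varphi\|_2^2+\int_\Omega(\sigma\cdot\nabla\varphi-t\varphi)
    +\mathfrak a-\gamma|B|+\Lambda\|\rho\|_1 .
\]
Let $\chi$ be the truncation of $\varphi$ to $[-1,1]$ and $S:=\{|\varphi|>1\}$.
We have $\operatorname{div}\sigma=-t$, and $\sigma$ has zero normal component
on $K_0$. Integration by parts in $BV$ therefore gives
$|\int(\sigma\cdot\nabla\chi-t\chi)|\le2t\mathfrak a$. The contribution of
$\varphi-\chi$ is at most
\[
  t\int_S(|\nabla\varphi|+|\varphi|)\le\tfrac14\|\nabla\varphi\|_2^2
  +(t^2+2t\eta)|S|^{1-1/n}+t\|\rho\|_1 ,
\]
where we used $|S|\le1$ and $q>n$.

The relative isoperimetric inequality in $(0,1)^{n-1}\times(0,2)$ yields
$\|w\|_{n/(n-1)}\le C_I|Dw|(U\setminus K_0)$ for every $w\in BV(U)$ vanishing
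outside $\Omega$. With $w=\one_B$ we get $|B|\le C_I\mathfrak a$. With
$w=\chi^2$ and Young's inequality we get
\[
  |S|^{1-1/n}\le\|\chi^2\|_{n/(n-1)}\le4C_I^2\|\nabla\varphi\|_2^2+2C_I\mathfrak a .
\]
Since $t<\Lambda$, it follows that
$Y\ge\frac18(\|\nabla\varphi\|_2^2+\mathfrak a)$ if $\gamma\le1/(2C_I)$ and
$t_0$ is small. The last two estimates then show that $Y\le0$ only for the
candidate.
\end{proof}

\section{Main structural properties of the incremental problem}
\label{sec:struct}

In the rest of the paper, $C$ denotes constants that depend only on the data
and the parameters, unless otherwise stated.

\subsection{Existence of minimizers and semicontinuity of $\cR$}

\begin{lemma}\label{le:exist}
The set $\rmM(t,x)$ is not empty. The map $\cR(\cdot,x)$ is Lipschitz,
uniformly when $|x|$ is bounded.
\end{lemma}

\begin{proof}
By $\la$A.1$\ra$, \eqref{eq:F} and \eqref{eq:delta},
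\begin{equation}\label{eq:coercive}
  \cE(t,y)+\delta(x,y)\ge\frac a2\|\nabla v\|_p^p+(\Lambda-F)\|v\|_1
  +\HH(\Gamma)-C(1+\|u\|_1).
\end{equation}
Let $y_k$ be a minimizing sequence. Theorem \ref{thm:AK}, applied to
$(v_k,\one_{B_k})$, gives a subsequence with an a.e.\ limit $(v,\one_B)$. With
$\Gamma:=K\cup J_v\cup\partial^*B$ we obtain a state $y\succeq x$. The bulk and
surface energies are lower semicontinuous, while $|B_k|$ and the work of $g$
converge.

For the remaining terms, let $\psi_k$ be optimal in \eqref{eq:delta}. We may
assume $\psi_k\rightharpoonup\psi$ in $L^q$. With $\rho_k:=v_k-u-\psi_k$,
\[
  \delta(x,y_k)-\int f\cdot v_k
  =\int\big(\Lambda|\rho_k|-f\cdot\rho_k\big)-\int f\cdot(u+\psi_k).
\]
The first integrand is nonnegative and convex in $\rho_k$. Moreover
$\rho_k\rightharpoonup v-u-\psi$ in $L^1$ on each set where $v_k$ converges
uniformly. By Egorov's theorem the lower limit is at least
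$\Lambda\|v-u-\psi\|_1-\int f\cdot v\ge\delta(x,y)-\int f\cdot v$. Hence
$y\in\rmM(t,x)$.

Comparing $y$ with $x$ in \eqref{eq:coercive} bounds $|y|$ in terms of $|x|$.
Since $\cR(t,x)-\cR(s,x)\le\la\ell(t)-\ell(s),v-u\ra$, the second claim follows.
\end{proof}

\begin{proposition}\label{prop:lsc}
If $t_k\to t$ and $x_k\to x$, then $\cR(t,x)\le\liminf_k\cR(t_k,x_k)$.
\end{proposition}

\begin{proof}
Fix $y=(v,\Gamma,B)\succeq x$. We must bound
$\cE(t,x)-\cE(t,y)-\delta(x,y)$ by the lower limit. Truncating the components of
$v$ outside $A$ at a high level changes this quantity arbitrarily little. We
may thus assume that $w:=v\one_{\Omega\setminus A}$ is bounded.

Let $(w_k,\chi_k)$ be given by Theorem \ref{thm:sigma} ii) for $(w,\one_B)$. By
the coarea formula there is $s_k\in(\frac14,\frac34)$ such that
$S_k:=\{\chi_k>s_k\}$ has finite perimeter and
$\HH(\partial^*S_k\setminus J_{\chi_k})\le2\|\nabla\chi_k\|_1\to0$. Define
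\[
  v_k:=u_k\one_{A_k}+w_k\one_{\Omega\setminus A_k},\qquad
  \Gamma_k:=K_k\cup J_{(w_k,\chi_k)}\cup\partial^*S_k,\qquad
  B_k:=A_k\cup S_k .
\]
This is a state $y_k\succeq x_k$. We have $v_k\to v$ and $\one_{B_k}\to\one_B$
in $L^1$, and $\nabla v_k$ is bounded in $L^p$. By \eqref{eq:transfer},
$\limsup_k\HH(\Gamma_k\setminus K_k)\le\HH(\Gamma\setminus K)$. Now
\begin{align*}
  \cR(t_k,x_k)\ge{}&\int_{\Omega\setminus A_k}\big(W(\nabla u_k)-W(\nabla w_k)\big)
   -\HH(\Gamma_k\setminus K_k)\\
  &+\la\ell(t_k),v_k-u_k\ra+\gamma|B_k\setminus A_k|-\delta(x_k,y_k).
\end{align*}
The integral of $W(\nabla u_k)$ is lower semicontinuous, by Theorem
\ref{thm:AK} applied to $\hat u_k$. The integral of $W(\nabla w_k)$ and the terms
of the second line converge. This proves the claim.
\end{proof}

\subsection{Integrability of the minimizers}
The first bound below does not depend on the previous state. For this reason
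the estimates do not deteriorate as the number of steps increases.

\begin{theorem}\label{thm:integr}
Let $y=(v,\Gamma,B)\in\rmM(t,x)$, with $x=(u,K,A)$. Then
\begin{equation}\label{eq:attached}
  \|\hat v\|_{\bar q}\le C,
\end{equation}
where $C$ does not depend on $t$ or $x$. Moreover
\begin{equation}\label{eq:fragment}
  \|v\|_{L^q(B\setminus A)}+\|\nabla v\|_{L^p(\Omega\setminus A)}\le C',
\end{equation}
where $C'$ depends on $x$ only through an upper bound for $\|\hat u\|_q$.
\end{theorem}

\begin{proof}
\textbf{Two comparisons.}
We call a set $S\subset\Omega$ of finite perimeter \emph{cuttable} if
$\partial^*S\cap G=\emptyset$. Comparing $y$ with
$(v,\Gamma\cup\partial^*S,B\cup S)$ gives
\begin{equation}\label{eq:cheeger}
  \gamma|S|\le\HH(\partial^*S\setminus\Gamma)
  \quad\text{for every cuttable }S\subset\Omega\setminus B .
\end{equation}
Let $\psi$ be optimal for $\delta(x,y)$, and set $\zeta:=u+\psi$. For a cuttable
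$S\subset\Omega\setminus A$, compare $y$ with
$(v-v\one_S,\Gamma\cup\partial^*S,B)$. Keeping the same $\psi$, we see that
$\delta$ increases by at most $\Lambda\int_S(|\zeta|-|v-\zeta|)$. By
\eqref{eq:F}, the load term increases by at most $F\int_S(|v|+|\nabla v|)$.
Using $\la$A.1$\ra$ and Young's inequality we obtain
\begin{equation}\label{eq:cacc}
  \frac a2\int_S|\nabla v|^p\le\HH(\partial^*S\setminus\Gamma)+\int_S(C+Q)
  \quad\text{for every cuttable }S\subset\Omega\setminus A,
\end{equation}
where
\[
  Q:=\min\big\{2\Lambda|v|,\ 2\Lambda|\zeta|-(\Lambda-F)|v|\big\}.
\]
We work separately on $E_1:=\Omega\setminus B$ and $E_2:=B\setminus A$, using
the first bound for $Q$ on $E_1$ and the second one on $E_2$. Both sets are
cuttable, and $\partial^*E_i\setminus\Gamma\subset\partial\Omega$. On $E_2$ the
constants may also depend on $\|\zeta\|_{L^q(E_2)}\le\|\hat u\|_q+\eta$.

\medskip\noindent
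\textbf{The basic estimate.}
We claim that
\begin{equation}\label{eq:basic}
  \int_{E_i}\big(|\nabla v|^p+|v|\big)\le C,\qquad i=1,2 .
\end{equation}
For $i=2$ this is \eqref{eq:cacc} with $S=E_2$. For $i=1$, let $w_0$ be equal to
$|v|$ on $E_1\setminus G$, to the mean value $m_j$ of $|v|$ on each
$G_j\subset E_1$, and to $0$ elsewhere. Its superlevel sets are cuttable. Outside
$\Gamma$ it jumps only on the boundaries of these $G_j$. By \eqref{eq:cheeger},
\eqref{eq:coarea} and the Poincar\'e trace inequality,
\[
  \gamma\int_{E_1}|v|=\gamma\int_\Omega w_0\le\int_{E_1\setminus G}|\nabla v|
  +\sum_{G_j\subset E_1}\int_{\partial G_j}\big||v_G|-m_j\big|\dd\HH
  \le C\int_{E_1}|\nabla v| .
\]
Inserting this into \eqref{eq:cacc} with $S=E_1$ gives \eqref{eq:basic}, because
$p>1$. By the choice of $\bar q$,
\begin{equation}\label{eq:grips}
  \|v\|_{L^{\bar q}(G_j)}+\|v_G\|_{L^{\bar q}(\partial G_j)}\le C
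  \quad\text{if }G_j\subset E_i .
\end{equation}

\medskip\noindent
\textbf{A weighted estimate.}
Let $E:=E_i\setminus G$ and $w:=|v|\one_E$. For $0<\kappa\le\bar q-1$ and $R>0$
set $\Phi(s):=(1+\min\{s,R\})^\kappa$. Since $\Phi$ is bounded, all the
integrals below are finite; the constants will not depend on $R$.

Outside $\Gamma$, the function $w$ jumps only on the boundaries of the
$G_j\subset E_i$, where its traces are $|v_G|$ and $0$. Hence \eqref{eq:coarea}
and \eqref{eq:grips} give, for $\Theta(s)=\Phi(s)$ and for $\Theta(s)=s\Phi(s)$,
\begin{equation}\label{eq:levels}
  \int_0^\infty\Theta'(s)\,\HH(\partial^*\{w>s\}\setminus\Gamma)\dd s
  \le\bar q\int_E\Phi(w)|\nabla v|+C .
\end{equation}
Integrate \eqref{eq:cacc} for $S=\{w>s\}$ against $\Phi'(s)\dd s$. Then add
\eqref{eq:cacc} for $S=E$, for which
$\partial^*E\setminus\Gamma\subset\partial\Omega\cup\partial G$. Since
$\Phi(0)=1$, \eqref{eq:levels} and Young's inequality yield
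\begin{equation}\label{eq:weighted}
  \frac a4\int_E\Phi(w)|\nabla v|^p\le C+\int_E\Phi(w)(C+Q).
\end{equation}

\medskip\noindent
\textbf{The attached part.}
Take $i=1$ and $\kappa=\bar q-1$. Integrate \eqref{eq:cheeger} for $S=\{w>s\}$
against $(s\Phi(s))'\dd s$. By \eqref{eq:levels}, Young's inequality and
\eqref{eq:weighted},
\begin{align*}
  \gamma\int_Ew\,\Phi(w)
  &\le\frac{\gamma}{4\Lambda}\cdot\frac a4\int_E\Phi(w)|\nabla v|^p
     +C\int_E\Phi(w)+C\\
  &\le\frac\gamma2\int_Ew\,\Phi(w)+C\int_E\Phi(w)+C .
\end{align*}
On $\{w>4C/\gamma\}$ the term $C\Phi(w)$ is absorbed by the left-hand side, and
elsewhere it is bounded. Thus $\int_Ew\,\Phi(w)\le C$. Letting $R\to\infty$ and
recalling \eqref{eq:grips}, we get \eqref{eq:attached}.

\medskip\noindent
\textbf{The new fragment.}
Take $i=2$ and $\kappa=q-1$, and set $Y:=\int_E(1+w)\Phi(w)$. We have
$\Phi(w)^{q/(q-1)}\le(1+w)\Phi(w)$. By \eqref{eq:weighted}, $\Lambda>F$ and
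H\"older's inequality,
\[
  Y\le C+C\int_E\Phi(w)(1+|\zeta|)\le C+C\,Y^{1-1/q}.
\]
So $Y\le C$. Letting $R\to\infty$ and recalling \eqref{eq:basic} and
\eqref{eq:grips}, we get \eqref{eq:fragment}.
\end{proof}

\section{Convergence proof for the discrete approximations}\label{sec:conv}

From now on the constants may depend on $x_0$, but not on the partition or on
the choice of the minimizers.

\subsection{Discrete estimates}
For a discrete solution with interpolant $\bar x$ we set
\[
  d^i:=\delta(x^{i-1},x^i)+\cR(t^i,x^{i-1}),\qquad
  \bar D(t):=\sum_{0<t^i\le t}d^i,\qquad Z^i:=A^i\setminus A^{i-1}.
\]
By minimality $d^i=\cE(t^i,x^{i-1})-\cE(t^i,x^i)$. This gives the discrete
energy identity of \cite{MS18}:
\begin{equation}\label{eq:discrete}
  \cE(t,\bar x(t))+\bar D(t)=\cE(0,x_0)+\int_0^t\cP(r,\bar x(r))\dd r .
\end{equation}

\begin{theorem}[A priori bounds]\label{thm:apriori}
Every discrete solution satisfies, for all $j\ge1$,
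\begin{equation}\label{eq:apriori}
  |x^j|+\|u^j\|_{q/n}+\|\hat u^j\|_{\bar q}+\|u^j\|_{L^q(Z^j)}+\bar D(T)\le C .
\end{equation}
\end{theorem}

\begin{proof}
The bound on $\hat u^j$ is \eqref{eq:attached}, and $u_0$ is bounded. Hence
\eqref{eq:fragment} holds at every step with the same constant. It bounds
$\|u^j\|_{L^q(Z^j)}$. It also bounds $\|\nabla u^j\|_{L^p(G)}$, because each of
the finitely many components of $G$ lies in $A_0$, in some $Z^i$ with $i\le j$,
or in $\Omega\setminus A^j$.

For $i\le j$ we have $u^j=u^i$ on $Z^i$ and $\partial^*Z^i\subset K^j$. By
H\"older's inequality and \eqref{eq:iso},
\[
  \int_\Omega|u^j|^{q/n}\le C+\sum_{i\le j}\|u^i\|_{L^q(Z^i)}^{q/n}|Z^i|^{1-1/n}
  \le C\big(1+\HH(K^j)\big).
\]
This is \eqref{eq:key-intro}. Since the cracks increase, the work of the load
and the power are bounded by $C(1+\HH(K^j))^{n/q}$ on $[0,t^j]$. Therefore
\eqref{eq:discrete} gives
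\[
  a\|\nabla u^j\|_p^p+\HH(K^j)+\bar D(t^j)\le C\big(1+\HH(K^j)\big)^{n/q},
\]
and we conclude because $n/q<1$.
\end{proof}

Let $\mathscr U$ be the closure in $L^1$ of the set of all the displacements
$u^j$ of all discrete solutions. Let $\hat{\mathscr U}$ be the closure in $L^q$
of the set of all the $\hat u^j$. By Theorem \ref{thm:AK} and the bounds in
$L^{q/n}$ and $L^{\bar q}$, both sets are compact. We fix a partition of
$\hat{\mathscr U}$ into $N_0$ \emph{cells} of $L^q$ diameter at most $\eta$.

By Theorem \ref{thm:sigma} i), every sequence of discrete states has a
subsequence converging to a state $x$, with $\hat u\in\hat{\mathscr U}$. On the
discrete states and on their limits we have $|\cP|\le C_P$, and $\cR$ is
$C_R$-Lipschitz in time, for fixed constants $C_P$ and $C_R$.

\begin{lemma}[Short chains]\label{le:short}
Let $\alpha:=1/n-1/q>0$. For every $\eps>0$ there is $L_\eps$ with the following
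property. For every discrete solution and all $i<j$, there are indices
$i=i_0<\dots<i_l=j$, with $l\le L_\eps$, such that
\begin{equation}\label{eq:short}
  \sum_{h=0}^{l-1}\Big(\delta(x^{i_h},x^{i_{h+1}})+\cR(t^{i_h+1},x^{i_h})\Big)
  \le\sum_{h=0}^{l-1}d^{\,i_h+1}+C\eps^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Label each index $\iota$ by the cell of $\hat u^\iota$ and by the integer part of
$|A^\iota|/\eps$. Given $i_h<j$, let $i'$ be the last index not exceeding $j$
with the same label. If $i'>i_h$, set $i_{h+1}:=i'$ and call this link a
shortcut. Otherwise set $i_{h+1}:=i_h+1$. Each label occurs at most twice in the
resulting sequence, so $l\le L_\eps:=2N_0(1+|\Omega|/\eps)$.

A link which is not a shortcut contributes exactly $d^{\,i_h+1}$. For a shortcut
the residual is at most $d^{\,i_h+1}$, and $|Z^\iota|<\eps$ whenever
$i_h<\iota\le i_{h+1}$. By \eqref{eq:near} and \eqref{eq:apriori}, summing over
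these $\iota$,
\[
  \delta(x^{i_h},x^{i_{h+1}})\le\Lambda\sum_\iota\int_{Z^\iota}|u^\iota|
  \le C\sum_\iota|Z^\iota|^{1-1/q}\le C\eps^\alpha\sum_\iota|Z^\iota|^{1-1/n}.
\]
Different shortcuts involve different fragments, so \eqref{eq:iso} completes the
proof.
\end{proof}

\subsection{Compactness and stability}
Let $x_k$ be as in Theorem \ref{thm:main}, and let $D_k$ be the corresponding
functions $\bar D$. By Helly's selection argument and Theorem \ref{thm:sigma} i),
along a subsequence we have for every $t$
\[
  D_k(t)\to D(t),\qquad K_k(t)\to K(t),\qquad|A_k(t)\triangle A(t)|\to0 .
\]
Let $N$ be the countable set formed by $0$, $T$ and the discontinuity points of
the nondecreasing function $D(t)+\HH(K(t))+|A(t)|$. We may assume that $u_k(t)$
converges in $L^1$ to some $u(t)$ for every $t\in N$. We may also assume that the
closures of the graphs of $u_k$ converge, in the Hausdorff distance of the
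compact space $[0,T]\times\mathscr U$, to a compact set $\mathscr C$.

The section $\mathscr C(t)$ contains all the limit points of $u_k(t)$. The
function
\[
  \theta(t):=\max\big\{-\la\dot\ell(t),w\ra:\ w\in\mathscr C(t)\big\}
\]
is bounded and upper semicontinuous, and
\begin{equation}\label{eq:theta}
  \limsup_k\cP(t,x_k(t))\le\theta(t).
\end{equation}
For $t\notin N$ we choose $u(t)\in\mathscr C(t)$ attaining this maximum. We set
$x(t):=(u(t),K(t),A(t))$ for all $t$.

\begin{lemma}\label{le:limit}
For every $t$ there is a sequence $t_k\to t$ such that $D_k(t_k)\to D(t)$,
$u_k(t_k)\to u(t)$ in $L^1$, and every convergent subsequence of $x_k(t_k)$ has
limit $x(t)$. The curve $x$ takes values in $X$, is increasing, and satisfies
$x(0)=x_0$ and $|x(t)|\le C$. For $t\notin N$ we have
$\cP(t,x(t))=\theta(t)$ and $\cR(t,x(t))=0$.
\end{lemma}

\begin{proof}
For $t\in N$ take $t_k=t$. For $t\notin N$, the convergence of the graphs gives
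$t_k\to t$ with $u_k(t_k)\to u(t)$. Monotonicity and the continuity of $D$ at
$t$ give $D_k(t_k)\to D(t)$. A limit $(u(t),\tilde K,\tilde A)$ of a subsequence
of $x_k(t_k)$ satisfies
\[
  K(s)\subset\tilde K\subset K(s'),\qquad A(s)\subset\tilde A\subset A(s')
  \qquad\text{for }s<t<s' .
\]
Since $t\notin N$, this forces $\tilde K=K(t)$ and $\tilde A=A(t)$. Hence $x(t)$
is a state, and $x$ is increasing because $\preceq$ passes to the limit.

Let $t\notin N$ and $x_k(t_k)=x^i$, where $t^i\le t_k<t^{i+1}$. For $s<t<s'$ and
large $k$,
\[
  \cR(t^{i+1},x^i)\le d^{\,i+1}\le D_k(s')-D_k(s).
\]
Proposition \ref{prop:lsc} yields $\cR(t,x(t))\le D(s')-D(s)$, which tends to $0$
as $s\uparrow t$ and $s'\downarrow t$.
\end{proof}

Set $\sfe(t):=\cE(t,x(t))$. We pass to the limit in \eqref{eq:discrete} at the
times $t_k$. Lower semicontinuity, \eqref{eq:theta} and Fatou's lemma give
\begin{equation}\label{eq:upper}
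  \sfe(t)\le\liminf_k\cE(t_k,x_k(t_k))\le\limsup_k\cE(t_k,x_k(t_k))
  \le\sfe(0)+\int_0^t\theta\dd r-D(t).
\end{equation}

\subsection{The lower energy inequality}
Write $D=\Dj+\Dc$, where both terms are nondecreasing and vanish at $0$, $\Dj$ is
a pure jump function, and $\Dc$ is continuous.

\begin{lemma}[Limit chains]\label{le:chains}
Let $s<s'$ and $\eps>0$. There are $l\le L_\eps$, times
$s\le r_1\le\dots\le r_l\le s'$, and limits of discrete states
$x(s)=y_0\preceq\dots\preceq y_l=x(s')$ such that
\begin{equation}\label{eq:chains}
  \sum_{h=1}^l\big(\delta(y_{h-1},y_h)+\cR(r_h,y_{h-1})\big)
  \le\Dj(s')-\Dj(s)+C\eps^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_k\to s$ and $s_k'\to s'$ be given by Lemma \ref{le:limit}. Apply Lemma
\ref{le:short} between $x_k(s_k)$ and $x_k(s_k')$. Along a subsequence $l$ is
constant, the states $x^{i_h}$ converge to $y_h$, and the nodes $t^{i_h+1}$
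converge to $r_{h+1}$. By Proposition \ref{prop:lsc} and the continuity of
$\delta$, the left-hand side of \eqref{eq:chains} is at most the lower limit of
the left-hand side of \eqref{eq:short}.

The selected nodes $t^{i_h+1}$ are distinct and lie in $(s_k,s_k']$. Take finitely
many disjoint intervals
$[a_\nu,b_\nu]\subset(s,s')\setminus\{r_1,\dots,r_l\}$. For large $k$ they are
contained in $(s_k,s_k']$ and contain no selected node. Thus
\begin{align*}
  \limsup_k\sum_hd^{\,i_h+1}
  &\le D(s')-D(s)-\sum_\nu\big(D(b_\nu)-D(a_\nu)\big)\\
  &\le D(s')-D(s)-\sum_\nu\big(\Dc(b_\nu)-\Dc(a_\nu)\big).
\end{align*}
Since $\Dc$ is continuous, the last sum can be made arbitrarily close to
$\Dc(s')-\Dc(s)$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $t\in[0,T]$,
\begin{equation}\label{eq:lower}
  \sfe(t)+\Dj(t)\ge\sfe(0)+\int_0^t\theta\dd r .
\end{equation}
\end{theorem}

\begin{proof}
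Apply \eqref{eq:link} at the time $r_h$ to the $h$-th link in Lemma
\ref{le:chains}, and use $|\cP|\le C_P$ to move between consecutive times.
Summing and letting $\eps\downarrow0$, we find
\[
  \sfe(s)-\sfe(s')\le\Dj(s')-\Dj(s)+C_P(s'-s)\qquad\text{for all }s<s' .
\]
Thus $\sfe(t)+\Dj(t)+C_Pt$ is nondecreasing. By Lebesgue's theorem $\sfe$ is
differentiable a.e., and
\[
  \sfe(t)+\Dj(t)\ge\sfe(0)+\int_0^t\sfe'\dd r .
\]
It remains to show that $\sfe'\ge\theta$ almost everywhere.

Let $\beta(t):=\int_{A(t)}|u(T)|$. By Lemma \ref{le:frag}, $\beta'=0$ a.e. Divide
$[0,T]\setminus N$ into $N_0$ sets according to the cell of $\hat u(t)$. In any
subset of $\R$, all but countably many points are accumulation points from the
left. So for a.e.\ $t\notin N$ the derivative $\sfe'(t)$ exists, $\beta'(t)=0$,
and there are $s_j\notin N$, with $s_j<t$ and $s_j\to t$, such that
$\|\hat u(t)-\hat u(s_j)\|_q\le\eta$.

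We test the stability of $x(s_j)$ with $x(t)$. Since $u(t)=u(T)$ on $A(t)$,
\eqref{eq:near} gives
\[
  \sfe(t)-\sfe(s_j)\ge\cE(t,x(t))-\cE(s_j,x(t))
   -\Lambda\big(\beta(t)-\beta(s_j)\big).
\]
Dividing by $t-s_j$ and passing to the limit, we obtain
$\sfe'(t)\ge\cP(t,x(t))=\theta(t)$.
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{thm:main}}
Comparing \eqref{eq:upper} with \eqref{eq:lower}, we get $\Dc\equiv0$ and
\begin{equation}\label{eq:balance}
  \sfe(t)+D(t)=\sfe(0)+\int_0^t\cP(r,x(r))\dd r\qquad\text{for every }t .
\end{equation}
The integrand is measurable, since it equals $\theta$ outside $N$. All the
inequalities in \eqref{eq:upper} are then equalities. By \eqref{eq:discrete} and
Lemma \ref{le:limit} we have $\cE(t,x_k(t))-\cE(t_k,x_k(t_k))\to0$, and hence
$\cE(t,x_k(t))\to\sfe(t)$.

We finally identify the jumps of $D$. Let $s<s'$ and $t\in\{s,s'\}$. By
\eqref{eq:clower} and \eqref{eq:balance},
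\[
  \sfc(t,x(s),x(s'))\ge D(s')-D(s)-2C_P(s'-s).
\]
On the other hand, replacing each $r_h$ by $t$ in \eqref{eq:chains} gives
\[
  \sfc(t,x(s),x(s'))\le D(s')-D(s)+C\eps^\alpha+L_\eps C_R(s'-s).
\]
Keep $t$ fixed, let the other endpoint tend to $t$, and then let
$\eps\downarrow0$. We find that the limits $\sfc^\pm(t)$ exist, with
\[
  \sfc^-(t)=D(t)-D(t-),\qquad\sfc^+(t)=D(t+)-D(t).
\]
Since $D$ is a pure jump function with $D(0)=0$, \eqref{eq:balance} is the energy
balance \eqref{EB}. The stability condition \eqref{S} was proved in Lemma
\ref{le:limit}. Therefore $x$ is a VE solution.\qed

\end{document}
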